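\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\dd}{{\rm d}}
\newcommand{\tf}{T_{\rm F}}
\newcommand{\rt}{r_{\rm t}}
\newcommand{\uc}{u_{\rm c}}
\newcommand{\Es}{E_{\rm s}}
\newcommand{\Ec}{E_{\rm c}}
\newcommand{\mw}{m_{\rm W}}
\newcommand{\ps}{p_{\rm s}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\begin{center}
{\Large \bf Tunneling exponent of the holographic\\[2mm] Schwinger effect in confining phase}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}
We study the holographic pair production rate $\Gamma\sim{\rm e}^{-S}$ in general confining backgrounds, for all electric fields between the string tension $\Es$ and the critical value $\Ec$. We prove that the least action among world-sheet instantons of any shape and topology is the minimum of a positive one-dimensional functional. It is attained by a round disk with exactly one negative mode, and no instanton exists for $E\le\Es$. The barrier of the static potential bounds $S$ from both sides. Near the threshold, $S=\pi\mw^2/(E-\Es)-S_0+o(1)$ with an explicit constant $S_0$. The critical exponent there is therefore 1, not the value 2 inferred from numerical fits. At $\Ec$ we prove that the exponent is 2 and compute the amplitude. For the confining D3-brane and D4-brane backgrounds the round instanton is unique, and the static potential fixes $S$ within a factor of two at every field strength in this range.
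\end{abstract}

\newpage

\section{Introduction}

A constant electric field makes the vacuum of a theory with charged matter decay by emitting pairs. This is the Schwinger effect \cite{Schwinger}. The decay is a tunneling process, and its rate has the form $\Gamma\sim{\rm e}^{-S}$, where $S$ is the action of a Euclidean instanton \cite{AAM}.

\medskip

The AdS/CFT correspondence \cite{M,GKP,W} gives access to this process at strong coupling \cite{GSS,SZ}. In the construction of Semenoff and Zarembo \cite{SZ}, the charged particles (``W-bosons'') are strings ending on a probe brane at a finite radial position. The instanton is a world-sheet bounded by a circle on the probe. In AdS$_5\times$S$^5$ its action is known in closed form and vanishes at a critical field $\Ec$. The static potential gives the same value of $\Ec$ \cite{SY2}.

\medskip

Sato and Yoshida \cite{SY} applied the potential analysis to the confining D3-brane and D4-brane backgrounds. They found a second critical field $\Es$, equal to the confining string tension, below which the pair cannot escape. They later extended this to general confining backgrounds \cite{SY3}. These results locate the window $\Es<E<\Ec$ in which tunneling takes place, but they do not give the rate.

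\medskip

The rate was computed numerically with a circular ansatz by Kawai, Sato and Yoshida \cite{KSY} (see \cite{review} for a review). They fitted $S\sim(E-\Es)^{-\gamma_{\rm s}}$ and $S\sim(\Ec-E)^{\gamma_{\rm c}}$ at the two ends of the window, obtained $\gamma_{\rm s}=\gamma_{\rm c}=2$, and proposed that these exponents are universal. The same values were reported with Gauss-Bonnet corrections \cite{ZA}. On the other hand, a world-line model in which confinement is represented by an area term gives a simple pole at the threshold \cite{Dietrich}. (For further work on instantons in confining models, see \cite{BRT,GKZ}.) As far as we know, neither exponent has been derived for a smooth confining geometry, and it has not been shown that a circular solution dominates.

\medskip

In this letter we settle these questions at the level of the classical string. We show that the least instanton action, with no symmetry assumed, is given by the minimum principle (\ref{main}). The minimizer is a round disk with one negative mode. For $E\le\Es$ there is no instanton at all. The principle yields the two-sided bound (\ref{sandwich}) in the whole window, and the expansions (\ref{threshold}) and (\ref{upper-end}) at its ends. In particular,
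\[
\gamma_{\rm s}=1\,,\qquad \gamma_{\rm c}=2
\]
for every background in our class. For the D3-brane and D4-brane backgrounds we also prove that the round solution is unique, and determine $S$ within a factor of two for all $\Es<E<\Ec$.

\medskip

Three ideas are adapted from vacuum decay in scalar field theory. Our functional is a Nambu-Goto counterpart of the tunneling potential of Espinosa \cite{Espinosa}. The use of a dilatation together with symmetrization goes back to Coleman, Glaser and Martin \cite{CGM}. Two-sided bounds of thin-wall type were given by Brown \cite{Brown}. Those results concern a quadratic kinetic term, so the statements needed here are derived directly.

\section{General confining backgrounds}

We take the Euclidean string-frame metric, multiplied by the string tension $\tf$, to be
\begin{equation}
\tf\,\dd s^2=w(u)\left[(\dd x^0)^2+(\dd x^1)^2+\dd u^2\right]+\gamma_{mn}(u,y)\,\dd y^m\dd y^n\,,\qquad u\ge0\,. \label{metric}
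\end{equation}
The electric field $E>0$ points along $x^1$, and $y^m$ are the remaining coordinates. We assume that $w$ is $C^1$ for $u\ge0$ and smooth for $u>0$, and that
\begin{equation}
w(0)>0\,,\qquad w'(u)>0\quad(u>0)\,,\qquad w(u)=w(0)+O(u^2)\,. \label{assume}
\end{equation}
This covers the confining backgrounds of \cite{KSS,SY3} that are boost invariant along the field.\footnote{For a diagonal metric with $G_{00}=G_{11}$ depending only on $r$, set $w=\tf G_{00}$ and $\dd u=\sqrt{G_{rr}/G_{00}}\,\dd r$. The criterion of \cite{KSS} requires $G_{00}(\rt)>0$, $G_{00}-G_{00}(\rt)\sim(r-\rt)^{i}$ and $\sqrt{G_{00}G_{rr}}\sim(r-\rt)^j$ with $i\ge2(j+1)>0$. Then $w-w(0)\sim u^{i/(j+1)}$.} The probe sits at $u=u_0$, and the two critical fields are
\[
\Es=w(0)\,,\qquad \Ec=w(u_0)\,.
\]

The potential analysis is summarized by the function
\begin{equation}
M(h)\equiv\int_0^{u_0}\!\dd u\,\sqrt{(w^2-h^2)_+}\,,\qquad \Es\le h\le\Ec\,, \label{M}
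\end{equation}
where $(z)_+=\max(z,0)$. A static string that turns at $w=h$ has endpoint separation $x=-2\,\dd M/\dd h$ and energy $V=2M(h)+hx$. Hence $\dd V/\dd x=h$, and the barrier of the total potential $V-Ex$ has height $2M(E)$. At long distances $V\simeq2\mw+\Es x$, where
\[
\mw\equiv M(\Es)
\]
is the W-boson mass as defined in \cite{SY}.

\medskip

By a world-sheet $\Sigma$ we mean a smooth map from a compact oriented surface into (\ref{metric}) that sends the boundary to the probe. It may have any topology, may intersect itself and may move in the $y$-directions. Its action is
\begin{equation}
S_E[\Sigma]=\tf\,{\rm Area}(\Sigma)-E\cA\,,\qquad \cA\equiv\int_\Sigma\dd x^0\wedge\dd x^1\,. \label{action}
\end{equation}
An instanton is a stationary point of (\ref{action}) with $\cA>0$. The tunneling exponent $S(E)$ is the infimum of the action over all instantons.

\medskip

Let $\Es<E<\Ec$. By a path we mean a continuous function $u(h)\in[0,u_0]$ on an interval $[h_0,E]$, locally absolutely continuous for $h>h_0$, such that
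\[
\Es\le h_0<E\,,\qquad w(u(h_0))=h_0\,,\qquad u(E)=u_0\,.
\]
The starting point $h_0$ is free. A dot will denote $\dd/\dd h$. We are going to show that
\begin{equation}
S(E)=\min_{\rm paths}J\,,\qquad J\equiv\pi\int_{h_0}^E\!\dd h\;p^2\,\dot u^2\,,\qquad p\equiv\sqrt{(w(u)^2-h^2)_+}\,. \label{main}
\end{equation}
We first construct an instanton with action $\min J$, and then show that no instanton has a smaller action.

\subsubsection*{The minimizing path}

The infimum of $J$ is finite, since a straight path is allowed. Take a minimizing sequence $u_i$. On each path set $Q_i=p^3$, and extend $Q_i$ by zero down to $h=\Es$. We have
\[
|\dot Q_i|\le3ww'\,p|\dot u_i|+3hp\,,
\]
so the $\dot Q_i$ are bounded in $L^2$. A subsequence of the $Q_i$ therefore converges uniformly to a function $Q$ with $Q(\Es)=0$ and $Q(E)>0$. Let $h_0$ be the largest zero of $Q$.

On a compact subinterval of $(h_0,E]$ the weights $p^2$ are bounded away from zero for large $i$. There $u_i$ converges uniformly to the function $u$ defined by $w(u)^2=h^2+Q^{2/3}$, and $\dot u_i$ converges weakly in $L^2$. The limit is a path starting at $h_0$. By weak lower semicontinuity on each subinterval, it minimizes $J$.

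\medskip

For $h>h_0$ the minimizer has $p>0$, and hence $u>0$. It does not reach $u_0$ at any $h_1<E$. Otherwise we could stretch $[h_0,h_1]$ linearly onto $[h_0,E]$, which reduces both $p$ and $|\dot u|$ and lowers $J$. So no constraint is active for $h_0<h<E$. The minimizer is smooth there and obeys the Euler-Lagrange equation $\dd(p^2\dot u)/\dd h=ww'\dot u^2$. In terms of $\rho\equiv p\,\dot u$, this reads
\[
\dot\rho=\frac{h\rho}{p^2}\,.
\]
Thus $\rho$ has a fixed sign, which is positive because $u(h_0)<u_0$. Both $u$ and $\rho$ increase, and
\begin{equation}
\frac{\dd\rho}{\dd u}=\frac hp\,,\qquad \frac{\dd h}{\dd u}=\frac p\rho\,,\qquad \frac{\dd(\rho p)}{\dd u}=\frac{\rho\,ww'}{p}\,. \label{system}
\end{equation}
Let $R=\rho(E)$, and let $\rho_0\ge0$ be the limit of $\rho$ at $h_0$.

\medskip

We claim that $h_0>\Es$ and $\rho_0=0$. If $h_0=\Es$, the path starts at $u=0$, and the first equation of (\ref{system}) gives
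\[
R\ge\Es\int_0^{u_0}\!\frac{\dd u}{\sqrt{w^2-\Es^2}}\,.
\]
This diverges by (\ref{assume}), which is impossible. So $h_0>\Es$, and there is room to lower the starting point.

For small $s>0$, assign the value $u(h)$ to the new argument
\[
\varphi(h)=h-s\,\frac{E-h}{E-h_0}\,.
\]
On $[h_0-2s,h_0-s]$, complete the path by a straight segment starting from $w^{-1}(h_0-2s)$. On this segment $p^2=O(s)$ and $\dot u=O(1)$, so it costs $O(s^2)$. The rest costs $\pi\int\dd h\,(w^2-\varphi^2)\dot u^2/\dot\varphi$. Since $h\dot u^2=\rho\dot\rho$, the function $\dot u^2$ is integrable, and $J$ changes by
\[
\frac{\pi s}{E-h_0}\int_{h_0}^E\!\dd h\left[2(E-h)\rho\dot\rho-\rho^2\right]+O(s^2)=-\pi s\,\rho_0^2+O(s^2)\,.
\]
Minimality forces $\rho_0=0$.

\subsubsection*{The round instanton}

Now regard $\rho$ as the radius in the $(x^0,x^1)$-plane, and rotate the curve $(\rho,u)$ at fixed $y^m$. This gives a disk with tip at $\uc\equiv u(h_0)>0$ and boundary radius $R$. Its slope $\tan\theta=\dd u/\dd\rho$ satisfies
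\begin{equation}
h=w\cos\theta\,,\qquad p=w\sin\theta\,. \label{angle}
\end{equation}
The last equation of (\ref{system}) integrates to
\begin{equation}
\rho\,w\sin\theta=\int_0^\rho\!\dd\tilde\rho\;\frac{\tilde\rho\,w'}{\cos\theta}\,. \label{NG}
\end{equation}
This is the equation of motion of the Nambu-Goto action $2\pi\int\dd\rho\,\rho\,w\sqrt{1+(\dd u/\dd\rho)^2}$. Since $\theta\to0$ at the tip, the surface is a $C^1$ weak solution there, and hence smooth. We call a solution of (\ref{NG}) with $\uc>0$ a cup.

On the probe we have $\cos\theta=E/\Ec$. This is the mixed boundary condition \cite{SY1,KSY}, which makes (\ref{action}) stationary under displacements of the boundary. Variations of $y^m$ enter only at second order. The cup is therefore an instanton. Using (\ref{angle}) and $p\,\dd u=\rho\,\dd h$, its action is
\begin{equation}
2\pi\int\rho\,(h\,\dd\rho+p\,\dd u)-\pi ER^2=\pi\int_{h_0}^E\!\dd h\,\rho^2=\min J\,. \label{onshell}
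\end{equation}

\subsubsection*{The comparison with arbitrary world-sheets}

Let $\Sigma$ be any world-sheet with $\cA>0$, and let $\Sigma_t$ be its image under $(x^0,x^1)\to\sqrt t\,(x^0,x^1)$. The boundary stays on the probe. The induced metric has the form $tA+B$ with positive semidefinite $2\times2$ matrices $A$ and $B$. By Minkowski's determinant inequality, $\sqrt{\det(tA+B)}$ is concave in $t$. Hence $S_E[\Sigma_t]$ is concave in $t$. An instanton is stationary at $t=1$, so
\begin{equation}
S_E[\Sigma]=\sup_{t>0}S_E[\Sigma_t]\qquad\mbox{for every instanton.} \label{concave}
\end{equation}
We will bound the right-hand side from below for arbitrary $\Sigma$ and $0<E<\Ec$.

\medskip

By Sard's theorem, for almost every $u\in(0,u_0)$ the part of $\Sigma$ below the level $u$ is bounded by finitely many closed curves. Let $\cA(u)$ be the integral of $\dd x^0\wedge\dd x^1$ over this part. Let $\ell(u)$ be the total length of the curves after projection to the $(x^0,x^1)$-plane. The isoperimetric inequality holds for the signed area of any closed plane curve, so Stokes' theorem gives
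\begin{equation}
4\pi\cA(u)\le\ell(u)^2\,. \label{iso}
\end{equation}

Let $j_\parallel$ be the Jacobian of $(x^0,x^1)$ with respect to the world-sheet coordinates. Let $j_\perp\ge0$ be such that $j_\perp^2$ is the sum of the squared Jacobians of $(x^0,u)$ and $(x^1,u)$. Take any increasing Lipschitz function $H(u)$ with $0\le H\le w$ on $[0,u_0]$, continued as a constant above $u_0$, and write $p=\sqrt{w^2-H^2}$. Dropping $\gamma_{mn}$, the Nambu-Goto density of $\Sigma_t$ is at least
\[
w\sqrt{t^2j_\parallel^2+t\,j_\perp^2}\ \ge\ tH j_\parallel+\sqrt t\,p\,j_\perp\,.
\]
By Fubini's theorem, $\int_\Sigma Hj_\parallel=H(u_0)\cA-\int_0^{u_0}\dd u\,H'\cA(u)$. By the coarea formula, $\ell$ is integrable and $\int_\Sigma p\,j_\perp\ge\int_0^{u_0}\dd u\,p\,\ell$. With (\ref{iso}) and $\rho_t\equiv\sqrt t\,\ell/2\pi$, we obtain
\begin{equation}
S_E[\Sigma_t]\ge t\,(H(u_0)-E)\,\cA+\pi\int_0^{u_0}\!\dd u\,\left(2p\rho_t-H'\rho_t^2\right)\,. \label{calib}
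\end{equation}

\medskip

We now adapt $H$ to the surface. Fix $\delta>0$, and for $t\ge0$ let $H_t$ solve
\[
H_t'=\frac{p_t}{\rho_t+\delta}\,,\qquad p_t\equiv\sqrt{(w^2-H_t^2)_+}\,,\qquad H_t(0)=\Es\,.
\]
The right-hand side is bounded, measurable in $u$, and continuous and non-increasing in $H_t$. So the solution exists, is unique, depends continuously on $t$, and obeys $H_t\le H_0$. Moreover $H_t<w$ for $u>0$, because $H_t'\le p_t/\delta$ falls below $w'$ whenever $H_t$ comes close to $w$. Thus $p_t\ge p_0>0$ for $u>0$, and $E_t\equiv H_t(u_0)$ lies strictly between $\Es$ and $\Ec$.

With this choice the integrand in (\ref{calib}) equals $p_t(\rho_t+\delta)-\delta^2H_t'$, so
\begin{equation}
S_E[\Sigma_t]\ge t\,(E_t-E)\,\cA+\pi\int_0^{u_0}\!\dd u\;p_t\,(\rho_t+\delta)-\pi\delta^2\Ec\,. \label{master}
\end{equation}
Suppose first that $E_t>E$ for all $t$. If $\int\dd u\,\ell>0$, the second term grows at least like $\sqrt t$. If $\ell=0$ almost everywhere, $E_t$ is constant and the first term grows like $t$. In both cases $\sup_tS_E[\Sigma_t]=\infty$. For $E\le\Es$ we are always in this situation. By (\ref{concave}), {\it there is no instanton of any shape for $E\le\Es$.}

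\medskip

For $\Es<E<\Ec$, choose $\delta<M(E)/(E-\Es)$. Then $E_t>E$ at $t=0$, since otherwise $\delta(E-\Es)\ge\int\dd u\,p_0\ge M(E)$. So either the supremum is infinite, or $E_t=E$ for some $t>0$. In the latter case $H_t'>0$ almost everywhere, and the inverse function of $H_t$ is a path with $\dot u=(\rho_t+\delta)/p_t$. The second term of (\ref{master}) is exactly its value of $J$. Letting $\delta\to0$, we conclude that
\begin{equation}
\sup_{t>0}S_E[\Sigma_t]\ge\min J\qquad\mbox{for every $\Sigma$ with $\cA>0$\,.} \label{barrier}
\end{equation}
Equations (\ref{onshell}), (\ref{concave}) and (\ref{barrier}) prove (\ref{main}). They also show that the minimizing cup has the least action among all instantons.

\subsubsection*{The negative mode}

An instanton that describes a decay should have one negative mode. Take a smooth finite-dimensional family $\Sigma(s)$ with the minimizing cup at $s=0$, and put $F(s,t)=S_E[\Sigma(s)_t]$. Since $j_\perp\ne0$ away from the tip, $F_{tt}<0$ at $(0,1)$. So the dilatation is a negative direction.

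By (\ref{barrier}), the function $\max_tF(s,t)$ has a minimum at $s=0$. Its Hessian, $F_{ss}-F_{st}F_{st}^{\,T}/F_{tt}$, is therefore positive semidefinite. Hence $F_{ss}\ge0$ on all vectors orthogonal to $F_{st}$, and the second variation cannot be negative definite on any two-dimensional space. Thus there is exactly one negative mode.

\section{Critical behaviors}

Let us use (\ref{main}) to relate the tunneling exponent to the potential barrier. For $\Es\le h_1<E$, consider the trial path that starts at $w(u)=h_1$ and obeys
\begin{equation}
\frac{\dd h}{\dd u}=\frac{E-h_1}{M(h_1)}\sqrt{w^2-h_1^2}\,. \label{trial}
\end{equation}
It ends at $u=u_0$, $h=E$. Since $p^2\le w^2-h_1^2$, it has $J\le\pi M(h_1)^2/(E-h_1)$.

On the minimizer, $\int\dd h\,\rho=\int\dd u\,p\ge M(E)$. Applying the Cauchy-Schwarz inequality to (\ref{onshell}), we find for all $\Es<E<\Ec$ that
\begin{equation}
\frac{\pi M(E)^2}{E-\Es}\ \le\ S(E)\ \le\ U(E)\equiv\inf_{\Es\le h<E}\frac{\pi M(h)^2}{E-h}\ \le\ \frac{\pi\mw^2}{E-\Es}\,. \label{sandwich}
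\end{equation}
Since $M(E)\to\mw$ as $E\to\Es$, this already gives $\gamma_{\rm s}=1$.

\subsubsection*{The behavior near $E=\Es$}

We can also obtain the finite part. Define
\[
\epsilon\equiv E-\Es\,,\qquad \ps\equiv\sqrt{w^2-\Es^2}\,,\qquad m(u)\equiv\int_0^u\!\dd\tilde u\,\ps\,,\qquad
S_0\equiv2\pi\Es\int_0^{u_0}\!\dd u\,\frac{m}{\ps}\,.
\]
Note that $m(u_0)=\mw$. Since $\ps$ increases, $m/\ps\le u$, so $S_0$ is finite.

The trial path (\ref{trial}) with $h_1=\Es$ is $h=\Es+\epsilon\,m/\mw$. It has
\begin{equation}
J=\frac{\pi\mw^2}{\epsilon}-\pi\mw\int_0^{u_0}\!\dd u\,\frac{\min(\ps^2,\,h^2-\Es^2)}{\epsilon\,\ps}
=\frac{\pi\mw^2}{\epsilon}-S_0+o(1)\,. \label{up}
\end{equation}
The last step follows from dominated convergence, as the integrand is at most $2\Ec u/\mw$.

\medskip

For the opposite inequality, view the minimizer as a function $h(u)$, and continue it by $h=w$, $p=0$ below the tip. Put
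\[
\xi(u)\equiv\frac{h-\Es}{\epsilon}\,,\qquad \nu(u)\equiv\int_0^u\!\dd\tilde u\,p\,,\qquad \nu_0\equiv\nu(u_0)\,,\qquad D\equiv\sqrt{\mw^2-\nu_0^2}\,.
\]
As $\epsilon\to0$ we have $p\to\ps$, $\nu\to m$ and $D\to0$. Apply the Cauchy-Schwarz inequality to (\ref{onshell}) separately below and above a level $u\in(0,u_0)$:
\begin{equation}
\frac{\epsilon S}{\pi}\ge\frac{\nu^2}{\xi}+\frac{(\nu_0-\nu)^2}{1-\xi}=\nu_0^2+\frac{(\nu-\nu_0\xi)^2}{\xi(1-\xi)}\,. \label{split}
\end{equation}
The left-hand side is at most $\mw^2$ by (\ref{sandwich}). Hence $|\nu-\nu_0\xi|\le D\sqrt\xi$. Using $\nu\le m$ and $D\sqrt\xi\le\nu_0\xi/2+D^2/2\nu_0$, we obtain
\begin{equation}
\xi\to\frac{m}{\mw}\,,\qquad \xi\le\frac{2m}{\nu_0}+\frac{D^2}{\nu_0^2}\,. \label{xi}
\end{equation}

Next we use the identity
\begin{equation}
\ps-p=\frac{\epsilon\,\xi\,(h+\Es)}{\ps+p}\,. \label{diff}
\end{equation}
Let $C$ denote constants independent of $u$ and of small $\epsilon$. From (\ref{xi}), (\ref{diff}) and $\ps-p\le\ps$,
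\[
\ps-p\le C\epsilon\,\frac{m}{\ps}+\min\Bigl(\ps,\frac{C\epsilon D^2}{\ps}\Bigr)\le C\left(\epsilon+\sqrt\epsilon\,D\right)\,.
\]
Integration over $u$ gives $D^2\le2\mw(\mw-\nu_0)\le C(\epsilon+\sqrt\epsilon\,D)$, and so $D=O(\sqrt\epsilon)$. It follows that $(\ps-p)/\epsilon$ is uniformly bounded. Dominated convergence now applies to (\ref{diff}) and gives
\[
\frac{\mw-\nu_0}{\epsilon}\to\frac{\Es}{\mw}\int_0^{u_0}\!\dd u\,\frac{m}{\ps}\,.
\]
By (\ref{split}), $S\ge\pi\nu_0^2/\epsilon=\pi\mw^2/\epsilon-S_0+o(1)$. This matches (\ref{up}). Thus
\begin{equation}
S(E)=\frac{\pi\mw^2}{E-\Es}-2\pi\Es\int_0^{u_0}\!\dd u\,\frac{m(u)}{\sqrt{w^2-\Es^2}}+o(1)\qquad(E\to\Es)\,. \label{threshold}
\end{equation}
There is neither a double pole nor a logarithmic divergence.

\medskip

The radius of the loop follows as well. On one hand, $\epsilon R\ge\int\dd h\,\rho=\nu_0$. On the other hand, fix a level $u\in(0,u_0)$. Then $R-\rho(u)$ stays bounded by (\ref{system}), while $\pi\rho(u)^2\epsilon(1-\xi)\le S\le\pi\mw^2/\epsilon$. Taking $\epsilon\to0$ and then $u\to0$, we find
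\begin{equation}
R=\frac{\mw}{E-\Es}\,(1+o(1))\,. \label{radius}
\end{equation}
So the electric term $-\pi ER^2$ and the Nambu-Goto term $S+\pi ER^2$ each diverge quadratically, and the two divergences cancel in the sum.

\subsubsection*{The behavior near $E=\Ec$}

Set $\Delta\equiv\Ec-E$ and $g\equiv w-h$. On a path with $g\ge0$,
\begin{equation}
J=\pi\int_{h_0}^E\!\dd h\;\frac{w+h}{w'^2}\;g\,(1+\dot g)^2\,,\qquad g(h_0)=0\,,\quad g(E)=\Delta\,. \label{Jg}
\end{equation}
Since $(1+\dot g)^2\ge4\dot g$, we have
\begin{equation}
\int_{h_0}^E\!\dd h\;g\,(1+\dot g)^2\ge2\Delta^2\,. \label{model}
\end{equation}
Equality holds for the path $g=h-h_0$ with $h_0=E-\Delta$, which is allowed for small $\Delta$. On this path the factor $(w+h)/w'^2$ tends uniformly to $2\Ec/w'(u_0)^2$. This gives an upper bound on $S$, and in particular $S\to0$.

It remains to show that the minimizer also stays near the probe. From (\ref{system}) and (\ref{onshell}),
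\[
\rho\ge\frac{\Es}{\Ec}(u-\uc)\,,\qquad(\rho p)^2=2\int_{\uc}^u\!\dd\tilde u\,\rho^2ww'\,,\qquad S=\pi\int_{\uc}^{u_0}\!\dd u\,\rho p\,.
\]
If $\uc\le u_0-d$ for some $d>0$, these relations bound $S$ from below by a positive number independent of $E$. Hence $\uc\to u_0$ as $\Delta\to0$. The factor $(w+h)/w'^2$ then has the same uniform limit on the minimizer, and (\ref{model}) gives the matching lower bound. Thus
\begin{equation}
S(E)=\frac{4\pi\Ec}{w'(u_0)^2}\,(\Ec-E)^2\,(1+o(1))\qquad(E\to\Ec)\,. \label{upper-end}
\end{equation}
This proves the value $\gamma_{\rm c}=2$ proposed in \cite{KSY} for the whole class (\ref{assume}). The amplitude depends only on the geometry at the probe.

\section{Confining D3-brane and D4-brane backgrounds}

The two backgrounds \cite{Witten,HM} studied in \cite{SY} have the form (\ref{metric}) with
\begin{equation}
w=\tf\left(\frac rL\right)^{n/2}\,,\qquad \dd u=\frac{L^{n/2}\,\dd r}{\sqrt{r^n-\rt^n}}\,, \label{soliton}
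\end{equation}
where $n=4$ for D3-branes and $n=3$ for D4-branes. The geometry ends at $r=\rt$, and the probe is at $r=r_0$. The conditions (\ref{assume}) hold because $u^2\propto r-\rt$ near $\rt$. In addition,
\begin{equation}
\beta\equiv\frac{\dd\ln(w'/w)}{\dd\ln w}=\frac{1}{1-\rt^n/r^n}-\frac2n \label{beta}
\end{equation}
is positive and decreases with $r$. The next two arguments apply to any background for which $\beta$ is non-negative and non-increasing.

\medskip

Along a cup, use $v\equiv\ln w$ as the variable and define
\[
k\equiv\frac{\dd\ln w}{\dd\ln h}=\frac{w'}{w}\,\rho\cot\theta\,.
\]
Equation (\ref{NG}) gives $k\to2$ at the tip. Equations (\ref{system}) and (\ref{angle}) become
\begin{equation}
\frac{\dd\theta}{\dd v}=\Bigl(1-\frac1k\Bigr)\cot\theta\,,\qquad
\frac{\dd k}{\dd v}=\beta k-1-\frac{k-2}{\sin^2\theta}\,. \label{flow}
\end{equation}
Here $0<\theta<\pi/2$ away from the tip, because $p$ and $h$ are positive.

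The combination $Z\equiv k-2+\sin^2\theta$ vanishes at the tip and obeys
\[
\frac{\dd Z}{\dd v}=\beta k+2\Bigl(1-\frac1k\Bigr)\cos^2\theta-\frac{Z}{\sin^2\theta}\,.
\]
As long as $k>1$, the right-hand side is positive wherever $Z<0$, so $Z$ cannot become negative. In turn, $Z\ge0$ prevents $k$ from reaching $1$. Hence on the whole cup
\begin{equation}
k\ge2-\sin^2\theta>1\,. \label{kbound}
\end{equation}

\subsubsection*{The uniqueness of the round instanton}

By (\ref{kbound}), $\theta$ increases strictly and can serve as the variable:
\[
\frac{\dd v}{\dd\theta}=\frac{k\tan\theta}{k-1}\,,\qquad
\frac{\dd k}{\dd\theta}=\Phi(\theta,k,\beta)\equiv\frac{k\tan\theta}{k-1}\left[\beta k-1-\frac{k-2}{\sin^2\theta}\right]\,.
\]
The function $\Phi$ increases with $\beta$. For small $\theta$ and $k$ near $2$, it decreases with $k$.

Consider two cups whose tips satisfy $v_1(0)<v_2(0)$. As long as $v_1<v_2$ we have $\beta_1\ge\beta_2$, and so
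\[
\frac{\dd(k_1-k_2)}{\dd\theta}\ge\Phi(\theta,k_1,\beta_2)-\Phi(\theta,k_2,\beta_2)=c(\theta)\,(k_1-k_2)\,,
\]
where $c$ is continuous for $\theta>0$ and negative near $\theta=0$. For a fixed $\theta_*$, the product $(k_1-k_2)\exp\int_\theta^{\theta_*}c$ is then non-decreasing, and it tends to zero at the tip. Hence $k_1\ge k_2$. It follows that $v_2-v_1$ is non-decreasing, and $v_1<v_2$ persists.

An instanton must have $v=\ln\Ec$ at $\theta=\arccos(E/\Ec)$. The two cups cannot both do so. Finally, a cup is determined by its tip, because (\ref{NG}) is a Volterra equation with a locally Lipschitz nonlinearity. Thus exactly one cup is an instanton for each $\Es<E<\Ec$. In particular, the solution studied numerically in \cite{KSY} is the minimizer of section 2.

\subsubsection*{The exponent in the whole window}

From (\ref{system}), $\dd(\rho^2)/\dd h=2k^2w^2/(h\,w'^2)$. With (\ref{flow}) and (\ref{kbound}),
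\[
\frac{\dd}{\dd v}\ln\frac{\dd(\rho^2)}{\dd h}=-\frac1k\left[3+\frac{2(k-2)}{\sin^2\theta}\right]\le-\frac1k<0\,.
\]
So $\rho^2$ is a concave function of $h$ that vanishes at $h_0$. By (\ref{onshell}), $S\ge\pi R^2(E-h_0)/2$.

On the other hand, $\sqrt{w^2-h^2}$ is concave in $h$ at fixed $w$. Along the cup this gives
\[
\sqrt{w^2-h_0^2}\le p+(h-h_0)\frac hp=\frac{\dd}{\dd u}\bigl[\rho\,(h-h_0)\bigr]\,.
\]
Integrating, $M(h_0)\le R\,(E-h_0)$. Therefore $U\le\pi R^2(E-h_0)\le2S$, and
\begin{equation}
\tfrac12\,U(E)\le S(E)\le U(E)\qquad\mbox{for all}\quad\Es<E<\Ec\,. \label{factor2}
\end{equation}
The function $U$ involves only the barrier heights of the static potential. Thus the potential analysis fixes the tunneling exponent within a factor of two, for every field in the window and every position of the probe.

\subsubsection*{The explicit expressions}

As in \cite{SY}, let $b\equiv\rt/r_0$ and $\alpha\equiv E/\Ec$, so that the window is $b^{n/2}<\alpha<1$. Define also $\mathcal N\equiv\pi\tf r_0^2(L/r_0)^{n/2}$. Substituting (\ref{soliton}), we find
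\[
U=\mathcal N\inf_{b\le a<\alpha^{2/n}}\frac{1}{\alpha-a^{n/2}}\left[\int_a^1\!\dd z\,\sqrt{\frac{z^n-a^n}{z^n-b^n}}\,\right]^2\,.
\]
The quantities that enter (\ref{threshold}) and (\ref{upper-end}) are
\[
m=\tf(r-\rt)\,,\qquad S_0=2\mathcal N\,b^{2-n/2}\!\int_1^{1/b}\!\dd z\,\frac{z-1}{z^n-1}\,,\qquad
w'(u_0)=\frac{n\Ec^2\sqrt{1-b^n}}{2\tf r_0}\,.
\]

For the D3-brane background $\mathcal N=\sqrt\lambda/2$, where $\lambda$ is the 't~Hooft coupling. The behaviors as $\alpha\to b^2$ and as $\alpha\to1$ are, respectively,
\begin{align}
S&=\frac{\sqrt\lambda}{2}\left[\frac{(1-b)^2}{\alpha-b^2}-\arctan\frac{1-b}{1+b}+\frac12\ln\frac{2(1+b^2)}{(1+b)^2}+o(1)\right]\,, \label{D3s}\\
S&=\frac{\sqrt\lambda}{2}\,\frac{(1-\alpha)^2}{1-b^4}\,(1+o(1))\,. \label{D3c}
\end{align}
For the D4-brane background $\mathcal N=\pi\tf L^{3/2}r_0^{1/2}$. As $\alpha\to b^{3/2}$ and as $\alpha\to1$,
\begin{align}
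S&=\mathcal N\left[\frac{(1-b)^2}{\alpha-b^{3/2}}-4\sqrt{\frac b3}\,\arctan\frac{1-b}{\sqrt3\,(1+b)}+o(1)\right]\,,\\
S&=\frac{16\,\mathcal N}{9}\,\frac{(1-\alpha)^2}{1-b^3}\,(1+o(1))\,.
\end{align}

\medskip

Let us compare with earlier results. At $b=0$, the amplitude in (\ref{D3c}) agrees with the exact conformal action $\sqrt\lambda\,(1-\alpha)^2/2\alpha$ of \cite{SZ}. Near the threshold, (\ref{radius}) gives the electric term in the D3-brane background as
\[
-\pi ER^2\simeq-\frac{\sqrt\lambda}{2}\,(1-b)^2\frac{\alpha}{(\alpha-b^2)^2}\,.
\]
This is the expression extracted from numerical data in equations (13) and (14) of \cite{KSY}.

The Nambu-Goto term was fitted separately in \cite{KSY}, and the value $\gamma_{\rm s}=2$ rests on a small residual double pole in the sum. Its coefficient was seen to be close to zero, at least for part of the range of $b$, and a phase transition was suggested as a possible reason \cite{KSY,ZA}. By (\ref{sandwich}), the coefficient vanishes for every $b$. The same holds for the Gauss-Bonnet solitons of \cite{ZA}, which also satisfy (\ref{metric}) and (\ref{assume}).

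\subsubsection*{The region of validity}

All statements above are exact for the classical action (\ref{action}). Reading them as statements about a production rate requires large $N$, strong coupling and $S\gg1$. For the D3-brane background, (\ref{D3c}) shows that the last condition excludes a region $1-\alpha\lesssim\lambda^{-1/4}$ at fixed $b$. The instanton lies in $\rt<r\le r_0$ and approaches $\rt$ at the threshold. For the D4-brane background this interval should lie inside the range where supergravity is reliable \cite{IMSY}.

\section{Conclusion and discussion}

We have reduced the tunneling exponent in confining backgrounds to the minimum principle (\ref{main}), with no assumption on the shape of the world-sheet. No instanton exists at or below the confining string tension. Between $\Es$ and $\Ec$ the least action is attained by a round disk with one negative mode. The action has a simple pole at $\Es$ and a double zero at $\Ec$, and we have computed both amplitudes and the finite part at the pole. This confirms one of the two exponents proposed in \cite{KSY} and corrects the other. For the D3-brane and D4-brane backgrounds, the round instanton is unique and its action lies between $U/2$ and $U$.

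\medskip

Some questions remain open. We have not computed the fluctuation determinant, which is needed for the prefactor of the rate. Uniqueness and the estimate (\ref{factor2}) were shown only under the conditions on $\beta$. It would also be interesting to find a minimum principle without boost invariance along the field, for example at finite temperature, where the instanton need not be round.

\end{document}
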